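\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZF}{{\bf ZF}}
\newcommand{\ZFC}{{\bf ZFC}}
\newcommand{\CZF}{{\bf CZF}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Pow}{\operatorname{Pow}}

\title{Regular extensions, multiple choice and glueing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Aczel's Regular Extension Axiom is independent of \ZF{} without assuming large cardinals: it can fail in a model in which all successor cardinals are regular and all free algebras exist. Over \ZF{} it lies strictly between its weak version and the Axiom of Multiple Choice, which confirms a conjecture of van den Berg. We also show that predicative toposes are not closed under glueing.
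\end{abstract}

\maketitle

\section{Introduction}

The constructive set theory \CZF{} proves the existence of few inductively defined sets. Aczel's remedy \cite{aczel86} was the Regular Extension Axiom (REA), which says that every set belongs to a transitive set satisfying a second-order form of Strong Collection. The axiom is a theorem of \ZFC{}, and it is usually regarded as a mild large set axiom.

In his search for a predicative analogue of a topos, van den Berg \cite{berg12} keeps two decisions apart: which inductive definitions to admit, and which choice principles. He settles on W-types and the Axiom of Multiple Choice (AMC, also known as WISC). He also proves that the strong version SAMC of that axiom, due to Moerdijk and Palmgren \cite{mp02}, is equivalent to a reflection principle RP which closely resembles REA. So it is natural to ask on which side REA belongs. Is it an axiom about inductive definitions, or is it a choice principle? And if it is a choice principle, is it just AMC in another form?

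The known independence results do not tell us.
\begin{itemize}
\item Rathjen and Lubarsky \cite{rl03} showed that REA fails in Gitik's model \cite{gitik80}, where all uncountable cardinals are singular. This needs large cardinals. Moreover, inductive definitions themselves break down in that model: some algebraic theories have no free algebras \cite{blass83}, and the weak version wREA of the axiom fails as well.
\item Karagila \cite{karagila14} and Roberts \cite{roberts15} refuted AMC without large cardinals. But AMC speaks about all surjections onto a set, so one can destroy it by adding sets of ever higher rank. A regular set only has to answer for relations into itself, and it is unaffected by what is added far above it.
\end{itemize}

Our main result answers both questions. Here, and throughout, cardinals are well-ordered and DC stands for Dependent Choice.

\begin{theo}\label{main}
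If \ZF{} is consistent, then so is each of the following theories:
\begin{enumerate}
\item[(a)] \ZF{} + every successor cardinal is regular + $\omega$ belongs to no regular set;
\item[(b)] \ZF{} + DC + every successor cardinal is regular + $\omega_1$ belongs to no regular set;
\item[(c)] \ZF{} + DC + REA + the negation of AMC.
\end{enumerate}
\end{theo}

In (a) and (b) the axiom wREA holds and every algebraic theory has free algebras, so REA has choice content beyond what is needed for inductive definitions. Part (c) shows that this content is less than that of AMC. In particular REA does not imply RP, as was conjectured in \cite[Section 4]{berg12}. Together with some short positive arguments, this gives the following picture over \ZF{}, in which neither of the one-way arrows can be reversed:
\[ \text{AMC} \Longrightarrow \textstyle\bigcup\text{REA} \Longleftrightarrow \text{REA} \Longrightarrow \text{wREA} \Longleftrightarrow \text{the regular cardinals are unbounded}. \]
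The equivalence of REA with its union-closed version $\bigcup$REA holds already in \CZF{}.

Our models are symmetric submodels of Easton extensions. We owe this setting to Karagila \cite{karagila14}, together with the idea of adding families of Cohen sets such that any set meeting all of them is large. What has to be added for REA is a way of doing this \emph{inside} every candidate for a regular set, including those whose height is a singular cardinal or the successor of one.

We also answer the first question in \cite[Section 8]{berg12}, which asks whether predicative toposes are closed under glueing, coalgebras for cartesian comonads and filter quotients. They are closed under the last of these constructions, but not under the other two. We do not address the more basic problem raised in \cite{berg12}, whether any choice is needed for closure under sheaves.

The paper is organised as follows. Section 2 recalls the axioms and treats closure under unions, and Section 3 proves the other implications displayed above. In Section 4 we construct a family of symmetric models, from which we derive Theorem \ref{main} in Section 5. Section 6, which can be read independently, deals with glueing. We end with some questions in Section 7.

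\section{Set-theoretic preliminaries}

In this section we state the axioms we will compare. For \CZF{} we refer to \cite{ar01}.

\begin{defi}
A relation $R$ is \emph{total} from $a$ to $b$ if for every $x \in a$ there is a $y \in b$ with $(x,y) \in R$. It is \emph{full} between $a$ and $b$ if, in addition, for every $y \in b$ there is an $x \in a$ with $(x,y) \in R$.

An inhabited transitive set $C$ is \emph{regular} if, whenever $a \in C$ and $R$ is total from $a$ to $C$, there is a $b \in C$ such that $R$ is full between $a$ and $b$. It is \emph{weakly regular} if we only ask that $R$ be total from $a$ to $b$.
\end{defi}

\begin{description}
\item[REA] Every set belongs to a regular set.
\item[wREA] Every set belongs to a weakly regular set.
\item[$\bigcup$REA] Every set belongs to a regular set $C$ such that $\bigcup a \in C$ for all $a \in C$.
\item[AMC] For every set $X$ there is a set of surjections onto $X$ which is \emph{weakly initial}: given any surjection $Z \to X$, one of them factors through it.
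\end{description}

We will use the following observation constantly.

\begin{lemm}\label{images}
If $C$ is regular and $b \subseteq C$ is the image of some $a \in C$ under a function, then $b \in C$. In particular, if $2 \in C$, then $C$ is closed under unordered and ordered pairs.
\end{lemm}
\begin{proof}
The graph of a function on $a$ is full between $a$ and only one set, namely its image.
\end{proof}

\begin{theo}[\CZF{}]\label{unions}
Every regular set $A$ with $2 \in A$ is included in a regular set which is closed under unions. Hence REA and $\bigcup$REA are equivalent.
\end{theo}
\begin{proof}
Call $t \in A$ a \emph{term} if each of its elements has the form $(0,s)$ or $(1,s)$, where $s$ is a term. This is a recursion on transitive closures with a bounded clause, so the terms form a set $T$. By a similar recursion put
\[ |t| = \{\, |s| : (0,s) \in t \,\} \cup \bigcup \{\, |s| : (1,s) \in t \,\}, \]
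and let $B = \{\, |t| : t \in T \,\}$. Induction on $t$ shows that $|t| \subseteq B$, so $B$ is transitive. Since $2 \times T \subseteq A$, the regularity of $A$ gives:
\begin{quote}
$(\dagger)$ If $a \in A$ and a relation is total from $a$ to $2 \times T$, then it is full between $a$ and some term.
\end{quote}

We have $A \subseteq B$, by set induction. Indeed, given $a \in A$, relate $x \in a$ to $(0,s)$ if $|s| = x$. Then $(\dagger)$ provides a term $t$ with $|t| = a$.

Next, $\bigcup |t| \in B$ by induction on $t$. Relate $(0,s) \in t$ to $(1,s)$, and relate $(1,s) \in t$ to $(1,s')$ if $|s'| = \bigcup |s|$. This relation is total by the induction hypothesis, and the term $t'$ provided by $(\dagger)$ satisfies $|t'| = \bigcup |t|$.

To see that $B$ is regular, fix a relation $R$. We show by induction on $t$ that if $R$ is total from $|t|$ to $B$, then it is full between $|t|$ and some $|t'|$. Relate $(0,s) \in t$ to $(0,s')$ if $(|s|,|s'|) \in R$, and relate $(1,s) \in t$ to $(1,s')$ if $R$ is full between $|s|$ and $|s'|$. This relation is total, by the assumption on $R$ in the first case and by the induction hypothesis in the second. The term $t'$ provided by $(\dagger)$ is as required.
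\end{proof}

\section{The Regular Extension Axiom in ZF}

From now on our logic is classical. Recall that in \ZF{} the cofinality of a limit ordinal is a regular cardinal, and that the ordinals onto which a given set can be mapped are bounded.

The direction from left to right in the next result is essentially the argument of \cite{rl03}.

\begin{prop}\label{wrea}
In \ZF{}, wREA holds iff there are arbitrarily large regular cardinals.
\end{prop}
\begin{proof}
Let $C$ be weakly regular of rank $\rho$, and let $\kappa \in C$ be an infinite cardinal. Given $f \colon \kappa \to \rho$, relate $\xi < \kappa$ to the elements of $C$ of rank at least $f(\xi)$. If this relation is total from $\kappa$ to $b \in C$, then all values of $f$ are smaller than the rank of $b$. So $\rho$ is a limit ordinal of cofinality greater than $\kappa$.

Conversely, let $X$ be a transitive set and let $\kappa$ be an uncountable regular cardinal onto which $X^{<\omega}$ cannot be mapped. We claim that $L_\kappa(X)$ is weakly regular. Suppose that $R$ is total from $a \in L_\kappa(X)$ to $L_\kappa(X)$. For $x \in a$, let $r(x)$ be the least $\gamma$ such that $x$ is related to an element of $L_\gamma(X)$. There is an infinite $\beta < \kappa$ with $a \subseteq L_\beta(X)$, so $a$ is the image of a partial function $f$ on $\beta \times X^{<\omega}$. For each $\xi < \beta$ the values of $r \circ f$ on $\{\xi\} \times X^{<\omega}$ form a set of order type less than $\kappa$, so they are bounded in $\kappa$. As $\beta < \kappa$, all values of $r$ lie below a single $\gamma < \kappa$. Then $R$ is total from $a$ to $L_\gamma(X) \in L_\kappa(X)$.
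\end{proof}

\begin{rema}\label{strength}
If all regular cardinals are at most $\kappa$, then after collapsing $\kappa$ to $\omega$ every limit ordinal has cofinality $\omega$. So the failure of wREA is equiconsistent with the statement that all uncountable cardinals are singular. That statement implies the consistency of the Axiom of Determinacy \cite{bs09}, and Goldberg and Sargsyan \cite{gs26} have recently shown that it is consistent relative to a Woodin limit of Woodin cardinals. So Theorem \ref{main}(a) has no counterpart for wREA.
\end{rema}

Moerdijk and Palmgren \cite{mp02} derive REA from SAMC. In \ZF{} we can iterate AMC along the cumulative hierarchy, and then the same idea works for the weaker axiom.

\begin{prop}\label{amcrea}
In \ZF{}, AMC implies REA.
\end{prop}
\begin{proof}
For a set $u$, let $\rho(u)$ be the least $\beta$ such that the surjections onto $u$ with domain in $V_\beta$ form a weakly initial set. Given $X$, use Replacement to find a limit ordinal $\alpha$ such that $X \in V_\alpha$ and $\rho(u) \leq \alpha$ for all $u \in V_\alpha$. Call a set \emph{small} if it is an image of an element of $V_\alpha$, and let $C$ be the class of hereditarily small sets. It is transitive and includes $V_\alpha$.

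By \cite[Section 5]{berg12}, AMC implies that there are arbitrarily large regular cardinals. Let $\kappa$ be one onto which $V_\alpha$ cannot be mapped. Small subsets of $\kappa$ are bounded, so $C \subseteq V_\kappa$ by set induction, and $C$ is a set.

Now let $R$ be total from $a \in C$ to $C$, and let $f \colon u \to a$ be a surjection with $u \in V_\alpha$. The set $Z = \{ (x,y) \in u \times C : (f(x),y) \in R \}$ projects onto $u$. So there is a map $Y \to Z$ with $Y \in V_\alpha$ whose first component is surjective. The image $b$ of its second component is a small subset of $C$. Hence $b \in C$, and $R$ is full between $a$ and $b$.
\end{proof}

\section{A symmetric model}

Throughout this section and the next, $M$ is a countable model of $\ZFC + V = L$, which as usual we treat as if it were transitive. In $M$ we fix an infinite regular cardinal $\mu$ and a definable proper class $S$ of regular cardinals $\kappa \geq \mu$. Cardinal arithmetic and products of sets of ordinals are computed in $M$, where GCH holds.

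\begin{defi}
A \emph{condition} is a function $p$ with values in $2$, defined on a set of quadruples
\[ (\kappa, n, \xi, \eta) \qquad \text{with } \kappa \in S,\ n < \mu,\ \xi < \kappa^+,\ \eta < \kappa, \]
such that for every regular $\lambda$ fewer than $\lambda$ of these quadruples have $\kappa \leq \lambda$. We write $\PP$ for the class of conditions, ordered by reverse inclusion, and $\PP_\theta$ for the set of those which only involve $\kappa < \theta$.
\end{defi}

This is Easton's forcing. Let $G$ be generic for it and put $G_\theta = G \cap \PP_\theta$. The generic adds pairwise distinct sets
\[ a_{\kappa,n,\xi} = \{\, \eta < \kappa : p(\kappa,n,\xi,\eta) = 1 \text{ for some } p \in G \,\}. \]
We need the following standard facts (see \cite{easton70}, or the proof of \cite[Theorem 15.18]{jech03}).
\begin{itemize}
\item[(E1)] $M[G] = \bigcup_\theta M[G_\theta]$ is a model of \ZFC{}, even in the language with predicates for $M$ and $G$. It has the same cardinals and cofinalities as $M$.
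\item[(E2)] Let $\lambda$ be regular. In $M$, the conditions which only involve $\kappa > \lambda$ are closed under unions of descending sequences of length at most $\lambda$. Every function $\lambda \to M$ in $M[G]$ belongs to $M[G_{\lambda+1}]$.
\end{itemize}

Let $\Gamma$ be the group of all families $\pi = (\pi_{\kappa,n})$ in $M$, where $\kappa \in S$, $n < \mu$ and $\pi_{\kappa,n}$ is a permutation of $\kappa^+$ which is the identity for all but set many $\kappa$. It acts on conditions by
\[ (\pi p)(\kappa, n, \pi_{\kappa,n}(\xi), \eta) = p(\kappa,n,\xi,\eta), \]
and therefore on names. By a name we always mean a $\PP_\theta$-name for some $\theta$. On these $\Gamma$ acts through the set-sized group $\Gamma_{<\theta}$ of families which are trivial from $\theta$ on.

\begin{defi}
A \emph{support} is a function $e \in M$ from a subset of $S$ to $\mu$, where we put $e(\kappa) = 0$ outside its domain. We write $\Gamma_e$ for the normal subgroup of those $\pi \in \Gamma$ such that $\pi_{\kappa,n}$ is the identity whenever $n < e(\kappa)$. A name is \emph{supported} by $e$ if it is fixed by $\Gamma_e$, and \emph{symmetric} if it has a support. We let $N$ be the class of interpretations of hereditarily symmetric names.
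\end{defi}

Note that a support may be nonzero at any set of cardinals simultaneously. This is what will allow us to deal with singular cardinals.

\begin{prop}\label{model}
$N$ is a model of \ZF{} with the same cardinals and cofinalities as $M$. If $\mu > \omega$, it satisfies DC.
\end{prop}
\begin{proof}
The hereditarily symmetric $\PP_\theta$-names yield an ordinary symmetric extension $N_\theta$ of $M$, which is a model of \ZF{}. As $N$ is the increasing union of the $N_\theta$, it is transitive and closed under the G\"odel operations. By \cite[Theorem 13.9]{jech03} it remains to see that every $X \in M[G]$ with $X \subseteq N$ is included in an element of $N$. By (E1) there is a set $Y \in M$ of hereditarily symmetric $\PP_\theta$-names, for some $\theta$, which contains a name for each element of $X$. We may close $Y$ under $\Gamma_{<\theta}$. Then $\{ (\dot y, \emptyset) : \dot y \in Y \}$ is a hereditarily symmetric name for a superset of $X$.

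The statement about cardinals and cofinalities follows from $M \subseteq N \subseteq M[G]$.

Suppose $\mu > \omega$. Given an $\omega$-sequence of elements of $N$ in $M[G]$, choose hereditarily symmetric names and supports for its entries. Each $\PP_\theta$ is countably closed, so the sequence of these choices lies in $M$. As $\mu$ is regular, the pointwise supremum of the supports is a support, and it supports the canonical name for the sequence. So $N$ is closed under $\omega$-sequences in $M[G]$ and inherits DC from it.
\end{proof}

Now let $I \in M$ be a nonempty subset of $S$. Put $\nu = \sup I$ and $H = \prod_{\kappa \in I} \kappa^+$. Then $|H| = \nu^+$. Indeed, $|H| \leq (\nu^+)^\nu = \nu^+$ by GCH, while $|H| > \nu$ is clear if $\nu \in I$ and follows from K\"onig's theorem if not. For $g \in \mu^I$ and $h \in H$ define
\[ b_{g,h} = \langle\, a_{\kappa, g(\kappa), h(\kappa)} : \kappa \in I \,\rangle, \qquad B^I_g = \{\, b_{g,h} : h \in H \,\}. \]
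An element $\pi \in \Gamma$ sends the canonical name $\dot b_{g,h}$ to $\dot b_{g,h'}$, where $h'(\kappa) = \pi_{\kappa,g(\kappa)}(h(\kappa))$. It follows that:
\begin{enumerate}
\item For each $g$, the bijection $h \mapsto b_{g,h}$ from $H$ to $B^I_g$ belongs to $N$, since its canonical name is supported by $\kappa \mapsto g(\kappa)+1$.
\item The family $\langle B^I_g : g \in \mu^I \rangle$ belongs to $N$, since its canonical name is fixed by all of $\Gamma$.
\end{enumerate}

\begin{lemm}\label{key}
If $v \in N$ meets $B^I_g$ for every $g \in \mu^I$, then there is an injection $\nu^+ \to v$ in $N$.
\end{lemm}
\begin{proof}
Let $\dot v$ be a hereditarily symmetric $\PP_\theta$-name for $v$, with $\theta > \nu$. Let $e$ be a support for it, and define $g \in \mu^I$ by $g(\kappa) = e(\kappa)$. By assumption there are $h \in H$ and $p \in G_\theta$ with $p \Vdash \dot b_{g,h} \in \dot v$. Fix an enumeration $\langle h_\alpha : \alpha < \nu^+ \rangle$ of $H$ in $M$, without repetitions. We claim that for each $\beta < \nu^+$ the set
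\[ \{\, q \in \PP_\theta : q \Vdash \dot b_{g,h_\alpha} \in \dot v \text{ for some } \alpha > \beta \,\} \]
is dense below $p$.

Let $q \leq p$. For each $\kappa \in I$, fewer than $\kappa$ ordinals $\xi$ occur in a quadruple $(\kappa,n,\xi,\eta)$ in the domain of $q$. Removing these ordinals and $h(\kappa)$ from $\kappa^+$ leaves a set of size $\kappa^+$. The product of these sets therefore has size $\nu^+$, and it contains some $h_\alpha$ with $\alpha > \beta$. Define $\pi$ by letting $\pi_{\kappa,g(\kappa)}$ be the transposition of $h(\kappa)$ and $h_\alpha(\kappa)$ for $\kappa \in I$, and taking the identity everywhere else. Then $\pi \in \Gamma_e$, so
\[ \pi q \Vdash \dot b_{g,h_\alpha} \in \dot v. \]
Now $q$ is undefined on all quadruples $(\kappa,g(\kappa),h_\alpha(\kappa),\eta)$, and $\pi q$ is undefined on all quadruples $(\kappa,g(\kappa),h(\kappa),\eta)$. On the remaining quadruples the two conditions coincide. So $q \cup \pi q$ is a condition, which proves the claim.

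By genericity $\{ \alpha < \nu^+ : b_{g,h_\alpha} \in v \}$ is unbounded in $\nu^+$, so it has order type $\nu^+$. By (1), both this set and the injection $\alpha \mapsto b_{g,h_\alpha}$ belong to $N$.
\end{proof}

The case where $I$ is a singleton gives Karagila's theorem \cite{karagila14}, by his argument.

\begin{coro}\label{notamc}
AMC fails in $N$.
\end{coro}
\begin{proof}
Work in $N$. Given a set of surjections onto $\mu$, choose $\kappa \in S$ so large that none of their domains can be mapped onto $\kappa^+$. Take $I = \{\kappa\}$, identify $\mu^I$ with $\mu$, and consider the projection $\sum_{g < \mu} B^I_g \to \mu$. If a surjection $Y \to \mu$ factors through it, then some image of $Y$ meets every $B^I_g$. By Lemma \ref{key}, $Y$ can then be mapped onto $\kappa^+$. So the given set is not weakly initial.
\end{proof}

\section{Regular sets in the symmetric model}

Whether REA holds in $N$ depends on the choice of $S$. We first take $S$ as large as possible.

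\begin{theo}\label{norea}
Let $S$ be the class of all regular cardinals $\kappa \geq \mu$. If $C$ is a regular set in $N$ and $\mu \in C$, then $C \cap \Ord$ is an inaccessible cardinal of $M$.
\end{theo}
\begin{proof}
Since $C$ is transitive, $\lambda = C \cap \Ord$ is an ordinal greater than $\mu$. We have $\lambda \subseteq C$ and $\lambda \notin C$, so Lemma \ref{images} tells us that
\begin{equation}\label{nomap}
\text{no element of $C$ can be mapped onto $\lambda$ in $N$.}
\end{equation}
In particular $\lambda$ is a cardinal. Suppose that it is not inaccessible in $M$. By GCH it is then a successor cardinal or a singular cardinal. Let $\nu$ be its predecessor in the first case, and let $\nu = \lambda$ in the second. Either way $\mu \leq \nu \leq \lambda \leq \nu^+$.

In $M$ we can find a set $I \subseteq S$ such that
\[ \sup I = \nu, \qquad I \subseteq \lambda, \qquad |I| < \lambda, \qquad |\mu^I| < \lambda. \]
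For if $\nu$ is regular, then $\lambda = \nu^+$ and we take $I = \{\nu\}$. If $\nu$ is singular, then $\nu > \mu$ and we take a cofinal subset $I$ of $S \cap \nu$ of order type $\cf \nu$. In that case $|\mu^I| \leq \max(\mu, \cf \nu)^+ < \nu$ by GCH.

We claim that $B^I_g \subseteq C$ for all $g \in \mu^I$. Each $\kappa \in I$ belongs to $C$, and hence so does every subset of $\kappa$ in $N$, by Lemma \ref{images}. So $b_{g,h}$ is a set of pairs $(\kappa, a_{\kappa,g(\kappa),h(\kappa)})$ which belong to $C$. As it is an image of $|I| \in C$, it belongs to $C$ too.

Let $\langle g_\alpha : \alpha < \delta \rangle \in M$ enumerate $\mu^I$, with $\delta < \lambda$. The relation
\[ \{\, (\alpha, b) : \alpha < \delta \text{ and } b \in B^I_{g_\alpha} \,\} \]
belongs to $N$ and is total from $\delta \in C$ to $C$. By regularity some $v \in C$ meets every $B^I_g$. By Lemma \ref{key} there is an injection $\nu^+ \to v$ in $N$. Since $\lambda \leq \nu^+$, this contradicts \eqref{nomap}.
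\end{proof}

On the other hand, leaving small gaps in $S$ is enough to restore REA.

\begin{theo}\label{rea}
Let $S = \{\, \theta^{++} : \theta > \mu \text{ is a limit cardinal} \,\}$. Then REA holds in $N$.
\end{theo}
\begin{proof}
Let $\theta > \mu$ be a limit cardinal. Neither $\theta$ nor $\theta^+$ belongs to $S$, and by GCH both $\PP_\theta$ and $\Gamma_{<\theta}$ have size at most $\theta^+$. In $M$, let $T$ be the set of hereditarily symmetric $\PP_\theta$-names whose transitive closure has size at most $\theta^+$. Put
\[ C = \{\, \dot x^G : \dot x \in T \,\}. \]
This set is transitive, and it belongs to $N$ because $T$ is closed under $\Gamma$. Any given element of $N$ belongs to $C$ once $\theta$ is large enough. So it suffices to show that $C$ is regular in $N$.

Let $R \in N$ be total from $u \in C$ to $C$. In $M[G]$ the set $u$ has size at most $\theta^+$. So $M[G]$ contains a function $\theta^+ \to T$ whose image contains, for each $x \in u$, a name for a set to which $x$ is related. By (E2) this function lies in $M[G_\theta]$. Since $|\PP_\theta| \leq \theta^+$, its image is included in a set $Y \subseteq T$ in $M$ of size at most $\theta^+$, which we may close under $\Gamma_{<\theta}$. Then $w = \{ \dot y^G : \dot y \in Y \}$ belongs to $N$, and so does
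\[ v = \{\, y \in w : (x,y) \in R \text{ for some } x \in u \,\}. \]
The relation $R$ is full between $u$ and $v$, so it remains to find a name for $v$ in $T$.

Let $\dot v$ be a hereditarily symmetric $\PP_{\theta'}$-name for $v$ with support $e$, where $\theta' > \theta$. Write $\PP_{\theta'} \cong \PP_\theta \times \QQ$, where $\QQ$ consists of the conditions which only involve $\kappa$ with $\theta \leq \kappa < \theta'$, and put
\[ \dot z = \{\, (\dot y, p) \in Y \times \PP_\theta : p \cup q \Vdash \dot y \in \dot v \text{ for some } q \in G \cap \QQ \,\}. \]
This set lies in $M[G \cap \QQ]$. All cardinals involved in $\QQ$ are greater than $\theta^+$, so by (E2) this forcing adds no subsets to a set of size at most $\theta^+$. Therefore $\dot z \in M$. So $\dot z$ is a $\PP_\theta$-name, and $\dot z^G = w \cap v = v$.

Finally, any $\pi \in \Gamma_e$ acts on $\dot z$ in the same way as its restriction to the cardinals below $\theta$. That restriction permutes $Y$ and fixes both $\dot v$ and every $q \in \QQ$, so it fixes $\dot z$. Hence $\dot z \in T$ and $v \in C$.
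\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \ZF{} is consistent, then so is $\ZFC + V = L$ together with the statement that there are no inaccessible cardinals. Let $M$ be a model of this theory. By Proposition \ref{model} all successor cardinals are regular in $N$, and DC holds there if $\mu = \omega_1$. Parts (a) and (b) follow from Theorem \ref{norea}, with $\mu = \omega$ and $\mu = \omega_1$ respectively. Part (c) follows from Theorem \ref{rea} and Corollary \ref{notamc}, with $\mu = \omega_1$.
\end{proof}

\begin{coro}
Assume that \ZF{} is consistent. Then over \ZF{} + DC, and hence also over \CZF{}:
\begin{enumerate}
\item REA does not follow from wREA, even if every algebraic theory is assumed to have free algebras.
\item REA implies none of AMC, SAMC and RP.
\end{enumerate}
\end{coro}
\begin{proof}
The theory in Theorem \ref{main}(b) proves that there are arbitrarily large regular cardinals. This implies wREA by Proposition \ref{wrea}, and it implies the existence of free algebras by \cite[Proposition 2, p.~151]{blass83}. The second statement follows from Theorem \ref{main}(c), because RP is equivalent to SAMC and SAMC implies AMC \cite{berg12}.
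\end{proof}

\section{Glueing for predicative toposes}

We now turn to the closure properties of predicative toposes, and work in \ZFC{}. As in \cite{berg12}, toposes have a natural numbers object, and a \emph{predicative topos} is a locally cartesian closed pretopos with W-types which satisfies AMC.

The categorical form of AMC says that every map $f \colon B \to A$ is part of a commutative square
\[ \begin{array}{ccc} D & \longrightarrow & B \\ \big\downarrow & & \big\downarrow \\ C & \longrightarrow & A \end{array} \]
in which $C \to A$ and $D \to C \times_A B$ are covers, and which has the following property:
\begin{quote}
$(*)$ For every map $T \to A$ and every cover $E \to T \times_A B$ there are a cover $P \to T$, a map $P \to C$ over $A$ and a map $P \times_C D \to E$ over $T \times_A B$.
\end{quote}
This is the characterisation of collection squares in \cite[Section 3]{berg12}, written out in Kripke--Joyal semantics. A topos in which all covers split satisfies AMC, and even SAMC.

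If $F \colon \ct{E} \to \ct{F}$ is a finite limit preserving functor between toposes, the objects of its \emph{glueing} $\Gl(F)$ are the triples $X = (X_0, X_1, \gamma)$ with $X_0$ in $\ct{E}$, $X_1$ in $\ct{F}$ and $\gamma \colon X_1 \to F X_0$. Its morphisms are the pairs of maps commuting with $\gamma$. This is the category of coalgebras for the cartesian comonad $(X_0,X_1) \mapsto (X_0, X_1 \times FX_0)$ on $\ct{E} \times \ct{F}$. It is a topos, and its finite limits and covers are computed componentwise (see \cite{wraith74, johnstone02}).

\begin{theo}\label{glueing}
For every small non-degenerate topos $\ct{E}$ there is a finite limit preserving functor $F \colon \ct{E} \to \Sets$ such that AMC fails in $\Gl(F)$.
\end{theo}
\begin{proof}
Let $J$ be the set of pairs $(Y,i)$, where $Y$ is an object of $\ct{E}$ and $i < \omega$. For finite $s \subseteq J$ put $Q_s = \prod_{(Y,i) \in s} \Pow(Y)$, and define
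\[ F(X) = \varinjlim_s \operatorname{Hom}(Q_s, X), \]
where the transition maps are induced by the projections. As a filtered colimit of representables, $F$ preserves finite limits. Power objects have global elements, so the projections split and the transition maps are injective. For $(Y,i) \in J$, let $x_{Y,i} \in F(\Pow(Y))$ be the element given by the projection onto the factor with index $(Y,i)$.

Consider the object $B = (1, \omega, !)$, and suppose that we have a square as above for the map $B \to 1$. Let
\[ E = (\Pow(D_0),\ \omega,\ i \mapsto x_{D_0,i}). \]
The map $E \to B$ which is the identity on $\omega$ is a cover. So $(*)$ gives a cover $P \to 1$, a map $c \colon P \to C$ and a map $t \colon P \times_C D \to E$ over $B$.

Choose $p \in P_1$. The element $\gamma(p) \in F(P_0)$ is represented by a map $u \colon Q_s \to P_0$, and we choose $i$ such that $(D_0,i) \notin s$. Since $D_1 \to C_1 \times \omega$ is surjective, there is a $d \in D_1$ lying over $(c_1(p), i)$. After enlarging $s$, still keeping $(D_0,i) \notin s$, we may represent $\gamma(d)$ by a map
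\[ w \colon Q_s \times \Pow(D_0) \to D_0. \]
We have $t_1(p,d) = i$, because $t$ is a map over $B$. Hence $F(t_0)$ sends $(\gamma(p),\gamma(d))$ to $x_{D_0,i}$. This means that
\[ t_0(u(q), w(q,a)) = a \qquad (q \in Q_s,\ a \in \Pow(D_0)) \]
holds in the internal logic of $\ct{E}$. Substituting a global element of $Q_s$ for $q$, we see that $w(q,-) \colon \Pow(D_0) \to D_0$ is monic. By Cantor's theorem this is impossible in a non-degenerate topos.
\end{proof}

\begin{coro}
Neither predicative toposes nor strong predicative toposes are closed under glueing, or under taking coalgebras for a cartesian comonad.
\end{coro}
\begin{proof}
Apply Theorem \ref{glueing} to the topos $\ct{E}$ of sets of rank less than $\omega + \omega$. Covers split in $\ct{E}$, in $\Sets$ and in $\ct{E} \times \Sets$, so all three are strong predicative toposes.
\end{proof}

Filter quotients, in contrast, cause no difficulty.

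\begin{prop}
Predicative toposes are closed under filter quotients.
\end{prop}
\begin{proof}
The quotient of $\ct{E}$ by a filter $\Phi$ of subobjects of $1$ is the filtered colimit of the slices $\ct{E}/U$ for $U \in \Phi$. These are locally cartesian closed pretoposes with W-types, and the pullback functors between them preserve this structure \cite{mp00}. Every finite commutative diagram in the quotient comes from one in some $\ct{E}/U$. As each of the universal properties involved is tested on such diagrams, the quotient inherits the structure. Moreover, a map which is a cover in the quotient is already a cover in some $\ct{E}/U$, since the inclusion of its image becomes invertible there.

Now represent a given map of the quotient by a map $f$ in $\ct{E}/U$, and apply AMC to $f$ in $\ct{E}$. The resulting square lies over $U$, and its pullback to any $U' \leq U$ is again a covering square satisfying $(*)$. Any instance of $(*)$ in the quotient comes from an instance in one of these slices, and the solution found there is a solution in the quotient.
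\end{proof}

\section{Conclusion and open questions}

Classically, REA turns out to have two parts. One is wREA, which is about the length of inductive definitions and whose failure needs large cardinals. The other is a choice principle, weaker than AMC, which can be destroyed by adding Cohen sets. We close with some questions that we have not answered.

\begin{enumerate}
\item In Theorem \ref{norea} regularity fails for a family indexed by an ordinal. Does REA follow in \ZF{} from choice for well-ordered families?
\item The functor in Theorem \ref{glueing} is built using all objects of $\ct{E}$ at once. Which smallness conditions on a cartesian comonad guarantee that its coalgebras inherit AMC?
\item What is the exact consistency strength of the failure of wREA over \ZF{}? Remark \ref{strength} gives an upper and a lower bound.
\end{enumerate}

\end{document}
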